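\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sg}[1]{\|#1\|_{\psi,\ell}}
\newcommand{\tX}{\tilde X_\ell}
\newcommand{\tY}{\tilde Y_\ell}
\newcommand{\indep}{\perp\!\!\!\perp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the concentration bound\\
for response-conditional least squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

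\begin{document}
\maketitle

\begin{abstract}
Response-conditional least squares estimates the index space of a multi-index
model from linear fits on level sets of the response. Klock, Lanteri and Vigogna
proved that its error is of order $N^{-1/2}$, with a constant that tracks the
partition and separates directions parallel and orthogonal to each fitted slope.
We give a short, self-contained proof of this theorem. Probability is used once,
to compare empirical and population inner products of affine functions, by means
of a net taken in the sub-Gaussian norm itself. The directional bounds are then
read off the normal equations. The proof needs no estimate of a precision matrix,
no separate treatment of sample means or level set sizes, and no concentration
bound for the matrix whose eigenvectors are computed. It has explicit constants
and gives a somewhat sharper inequality.
\end{abstract}

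\section{Introduction}

Regression in high dimension becomes tractable when the response depends on only
a few linear features of the predictor. For $X\in\bbR^D$ and $Y\in\bbR$, the
\emph{multi-index model} expresses this as
\[
Y=g(A^\top X)+\zeta ,
\]
where $g$ is an unknown link function, $\zeta$ is noise, and the $d$ orthonormal
columns of $A\in\bbR^{D\times d}$ span the unknown \emph{index space}. The first
statistical task is to recover $P:=AA^\top$ from independent copies
$(X_1,Y_1),\dots,(X_N,Y_N)$ of $(X,Y)$.

Klock, Lanteri and Vigogna \cite{KLV} proposed to cut the range of $Y$ into $J$
pieces, fit an affine function on each, and extract the principal components of
the slopes. They named the method \emph{response-conditional least squares}
(RCLS). Their main result, \cite[Corollary 8]{KLV}, is a finite sample bound on
the error of the resulting projection. Its distinctive feature is anisotropy:
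thin level sets can make a slope hard to estimate along its own direction, and
the bound keeps this error apart from the error in the remaining directions. In
this paper we reprove that result, anisotropy included, from first principles.

\subsection{Related work on the analysis of RCLS}

Slicing the response goes back to sliced inverse regression \cite{Li91}, and the
use of least squares slopes under an unknown link to \cite{LiDuan}. A finite
sample study of slicing in the single-index case is given in \cite{LMV}.

The only proof of the RCLS bound that we know of is the original one. It starts
from the directional least squares inequalities of Kereta and Klock \cite{KK},
which in turn rest on concentration bounds for sample covariance and precision
matrices along prescribed subspaces. These are applied in each level set, after
the number of points in it has been controlled. Two concentration theorems for
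the matrix $\hat M_J$ of slopes follow, and are combined through the theorems of
Weyl and Davis--Kahan. Table~\ref{tab} shows what takes the place of each step.

\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\toprule
Step & In \cite{KLV}, with \cite{KK} & Here\\
\midrule
Level set sizes & Hoeffding and Chernoff bounds & Lemma \ref{lem:uniform} with $f=g=1$\\
Means, covariances & bounds for fixed pairs of subspaces & Lemma \ref{lem:uniform}\\
Slopes & concentration of precision matrices & normal equations, tested twice\\
Eigenvalue of $\hat M_J$ & concentration of $\hat M_J-M_J$, Weyl & triangle inequality\\
Projection & Davis--Kahan, principal angles & one line (Lemma \ref{lem:proj})\\
\bottomrule
\end{tabular}
\caption{The ingredients of the two proofs.}
\label{tab}
\end{table}

The techniques we use have well-known sources. Lemma~\ref{lem:uniform} combines
Bernstein's method with the usual net argument for bilinear forms
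\cite{Vershynin}, and is an elementary finite-dimensional relative of the product
process bounds in \cite{Mendelson}. Controlling a misspecified least squares fit
by the population residual and the relative error of the Gram matrix is standard;
see \cite{HKZ} and, closest to our argument, the deterministic inequality
\cite[Theorem 2.1]{KBBC}, which is stated in the norm induced by the covariance.
Testing first against the error and then against a dual element is the pattern of
C\'ea's lemma and the Aubin--Nitsche argument for finite elements \cite{Ciarlet}.
Lemma~\ref{lem:proj} is an easy special case of the $\sin\Theta$ theorem
\cite{DK}. Finally, the termwise bound on $Q_J\hat M_J$ in the proof of
Theorem~\ref{thm:main} is taken from the proof of \cite[Theorem 7]{KLV}. None of
these results is invoked: what we need is proved below.

\subsection{Content and contributions}

\paragraph{One concentration event.}
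On a level set, the affine functions of $(X,Y)$ form a space of dimension at most
$D+2$, and the sub-Gaussian norm is a norm on it. The size of a net does not
depend on the shape of the unit ball. A net in this norm therefore shows that the
empirical error in $\bbE[fg]$ is small relative to
$\|f\|_{\psi_2}\|g\|_{\psi_2}$, for all $f$ and $g$ simultaneously. This one
statement is adapted to every direction, covers the constants, and allows $g$ to
be the \emph{fitted} residual. The last point is what removes the inverse of the
sample covariance from the analysis.

\paragraph{The index space bound.}
The rest is deterministic and leads to Theorem~\ref{thm:main}, a bound of the
form
\[
\|\hat P_J-P_J\|_F\le C(J)\sqrt{\frac{D+u+\log J}{N}}
\qquad\text{with probability at least }1-e^{-u}.
\]
Corollary~\ref{cor:KLV} deduces the main result of \cite{KLV}, with the same
sample size requirement and the same dependence on all parameters. Singular
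covariances are allowed throughout. The second part of \cite{KLV}, on regression
after projecting onto an arbitrary estimate of the index space, is independent of
this result and is not treated here.

\subsection{Organization of the paper}

Section~\ref{sec:rcls} recalls the estimator. Section~\ref{sec:guarantees} treats
the population level and then the finite sample bound. The Appendix contains the
net argument and the inequality for projections.

\subsection{General notation}

We write $[J]=\{1,\dots,J\}$, and $\vee,\wedge$ for maximum and minimum. The
Euclidean and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$. For a symmetric
matrix $S$, the eigenvalues are $\lambda_1(S)\ge\lambda_2(S)\ge\cdots$ and the
pseudoinverse is $S^\dagger$. For a scalar random variable,
$\|\xi\|_{\psi_2}:=\inf\{t>0:\bbE e^{\xi^2/t^2}\le2\}$; for a random vector,
$\|\xi\|_{\psi_2}:=\sup_{\|v\|\le1}\|v^\top\xi\|_{\psi_2}$. For scalar $\xi$, the
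definition and Jensen's inequality give
\begin{equation}\label{eq:jensen}
\|1\|_{\psi_2}=(\log 2)^{-1/2}>1,\qquad
\|\xi\|_{\psi_2}\ge\|1\|_{\psi_2}\,(\bbE\xi^2)^{1/2}.
\end{equation}
In particular $|\bbE\xi\xi'|\le\|\xi\|_{\psi_2}\|\xi'\|_{\psi_2}$.

\section{The RCLS estimator}\label{sec:rcls}

Fix a measurable partition $\CR_1,\dots,\CR_J$ of the range of $Y$ with
$\rho_\ell:=\bbP(Y\in\CR_\ell)>0$ for all $\ell$. Let
$I_\ell:=\{i:Y_i\in\CR_\ell\}$ and $\hat\rho_\ell:=|I_\ell|/N$. For the
\emph{level set} $\{(X_i,Y_i):i\in I_\ell\}$, let $\bar X_\ell,\bar Y_\ell$ be the
sample means, $\hat\Sigma_\ell$ the sample covariance of $X$, and $\hat c_\ell$
the sample covariance of $X$ with $Y$ (all zero if $I_\ell$ is empty). RCLS
computes
\[
\hat b_\ell:=\hat\Sigma_\ell^\dagger\hat c_\ell,\qquad
\hat M_J:=\sum_{\ell=1}^J\hat\rho_\ell\,\hat b_\ell\hat b_\ell^\top ,
\]
and returns the orthoprojector $\hat P_J$ onto the span of $\tilde d$ leading
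eigenvectors of $\hat M_J$. Ties may be broken arbitrarily.

\section{Guarantees for the estimator}\label{sec:guarantees}

Let $\bbP_\ell$ be the law of $(X,Y)$ given $Y\in\CR_\ell$, and let $\bbE_\ell$
and $\sg{\cdot}$ be the expectation and the $\psi_2$-norm under $\bbP_\ell$. Put
$\tX:=X-\bbE_\ell X$, $\tY:=Y-\bbE_\ell Y$, and
\[
\Sigma_\ell:=\bbE_\ell[\tX\tX^\top],\quad
c_\ell:=\bbE_\ell[\tX\tY],\quad
b_\ell:=\Sigma_\ell^\dagger c_\ell,\quad
M_J:=\sum_{\ell=1}^J\rho_\ell\,b_\ell b_\ell^\top .
\]
The target is the orthoprojector $P_J$ onto
$\Img(M_J)=\operatorname{span}\{b_1,\dots,b_J\}$, and $Q_J:=\Id-P_J$. The
assumptions of \cite{KLV} are
\begin{itemize}
\item[(A1)] $Y\indep X\mid PX$;
\item[(A2)] $\bbE[X\mid PX]=PX$ almost surely;
\item[(A3)] $X$ and $Y$ are sub-Gaussian.
\end{itemize}
We assume (A3) from now on. The other two serve only to relate $P_J$ to $P$.

\subsection{Population level}

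For completeness we include the identification result
\cite[Proposition 3]{KLV}.

\begin{proposition}\label{prop:pop}
Under \textup{(A1)} and \textup{(A2)}, $\Img(P_J)\subseteq\Img(P)$. In particular
$P_J=P$ if $\rank(M_J)=d$.
\end{proposition}

\begin{proof}
With $Q:=\Id-P$, the assumptions give $\bbE[QX\mid PX,Y]=0$. Hence, under
$\bbP_\ell$, the vector $QX$ is uncorrelated with $Y$ and with $PX$, that is,
$Qc_\ell=0$ and $Q\Sigma_\ell P=0$. So the symmetric matrix $\Sigma_\ell$ commutes
with $Q$, as does $\Sigma_\ell^\dagger$, and
$Qb_\ell=\Sigma_\ell^\dagger Qc_\ell=0$.
\end{proof}

\subsection{Finite sample analysis}

Let $\tilde d:=\rank(M_J)\ge1$, fix $u>0$, and set
\[
K:=\max_{\ell\in[J]}\sg{(\Sigma_\ell^\dagger)^{1/2}\tX},\qquad
\rho_{\min}:=\min_{\ell\in[J]}\rho_\ell,\qquad
\delta:=16\sqrt{\frac{D+u+\log J}{N}} .
\]
Since some $\Sigma_\ell$ is nonzero, \eqref{eq:jensen} gives
$K\ge\|1\|_{\psi_2}>1$. Since $\tX\in\Img(\Sigma_\ell)$ almost surely under
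$\bbP_\ell$, every $f=a+v^\top\tX$ satisfies
\begin{equation}\label{eq:equiv}
\sg{f}\le K\big(|a|+\|\Sigma_\ell^{1/2}v\|\big)\le\sqrt2\,K\,(\bbE_\ell f^2)^{1/2}.
\end{equation}

Let $V_\ell$ be the space of affine functions of $(x,y)$, two functions being
identified if they agree $\bbP_\ell$-almost surely. It has dimension at most
$D+2$, and $\sg{\cdot}$ is a norm on it; the norm is finite by (A3) and
$\bbP_\ell\le\rho_\ell^{-1}\bbP$. We discard the null event on which some
$(X_i,Y_i)$ with $i\in I_\ell$ lies outside the affine hull of the support of
$\bbP_\ell$. Then $\Img(\hat\Sigma_\ell)\subseteq\Img(\Sigma_\ell)$, and
\[
\Delta_\ell(f,g):=\frac1{N\rho_\ell}\sum_{i\in I_\ell}f(X_i,Y_i)\,g(X_i,Y_i)-\bbE_\ell[fg]
\]
is a well-defined bilinear form on $V_\ell$. If $f$ or $g$ depends on the data,
$\bbE_\ell$ and $\sg{\cdot}$ act only on the argument $(x,y)$. We divide by
$N\rho_\ell$ and not by $|I_\ell|$, so that no conditioning on level set sizes is
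needed.

\subsubsection{Anisotropic bounds from the normal equations}

The next lemma, proved in Appendix~\ref{app:prob}, is the only probabilistic
step.

\begin{lemma}[Uniform concentration]\label{lem:uniform}
Let $\delta\le\sqrt{\rho_{\min}}$. With probability at least $1-e^{-u}$,
\begin{equation}\label{eq:event}
|\Delta_\ell(f,g)|\le\frac{\delta}{\sqrt{\rho_\ell}}\,\sg{f}\,\sg{g}
\qquad\text{for all }\ell\in[J]\text{ and all }f,g\in V_\ell .
\end{equation}
\end{lemma}

Let $r_\ell:=\tY-b_\ell^\top\tX\in V_\ell$ be the population residual.

\begin{lemma}[Directional error of the slopes]\label{lem:ols}
Suppose that $4K^2\delta\le\sqrt{\rho_{\min}}$ and that \eqref{eq:event} holds.
Then, for all $\ell\in[J]$ and all $L\in\bbR^{D\times D}$,
\[
\Big|\frac{\hat\rho_\ell}{\rho_\ell}-1\Big|\le\frac14,\qquad
\sqrt{\rho_\ell}\,\|L(\hat b_\ell-b_\ell)\|
\le2\delta\,\sg{r_\ell}\,\sg{L\Sigma_\ell^\dagger\tX}.
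\]
\end{lemma}

\begin{proof}
The first claim is \eqref{eq:event} for $f=g=1$, because
$\Delta_\ell(1,1)=\hat\rho_\ell/\rho_\ell-1$ and $\sg{1}\le K$.

Let $\hat r(x,y):=y-\bar Y_\ell-\hat b_\ell^\top(x-\bar X_\ell)$ be the fitted
residual. Then $h:=r_\ell-\hat r$ is an affine function of $x$ alone, with slope
$\hat b_\ell-b_\ell$. For every affine function $f$ of $x$, the normal equations
state that $\bbE_\ell[fr_\ell]=0$ and
$\sum_{i\in I_\ell}f(X_i)\hat r(X_i,Y_i)=0$. Therefore
\begin{equation}\label{eq:key}
\bbE_\ell[fh]=\Delta_\ell(f,\hat r)
\le\frac{\delta}{\sqrt{\rho_\ell}}\,\sg{f}\,\sg{\hat r}.
\end{equation}
First take $f=h$. By \eqref{eq:equiv},
\[
\sg{h}^2\le2K^2\,\bbE_\ell h^2\le\tfrac12\sg{h}\sg{\hat r}.
\]
Thus $\sg{\hat r}\le\sg{r_\ell}+\frac12\sg{\hat r}$, that is,
$\sg{\hat r}\le2\sg{r_\ell}$. Next take $f=v^\top L\Sigma_\ell^\dagger\tX$ with
$\|v\|=1$. Both slopes lie in $\Img(\Sigma_\ell)$, so the left side of
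\eqref{eq:key} equals
\[
v^\top L\Sigma_\ell^\dagger\Sigma_\ell(\hat b_\ell-b_\ell)=v^\top L(\hat b_\ell-b_\ell).
\]
Maximizing over $v$ gives the second claim.
\end{proof}

\subsubsection{Error bounds for the index space}

We use Lemma~\ref{lem:ols} with $L=\Id$ and with $L=Q_J$. The corresponding noise
levels are
\[
s_\ell:=\sg{r_\ell}\,\sg{\Sigma_\ell^\dagger\tX},\qquad
s_\ell^\perp:=\sg{r_\ell}\,\sg{Q_J\Sigma_\ell^\dagger\tX}.
\]

\begin{theorem}\label{thm:main}
Assume \textup{(A3)} and let $\lambda:=\lambda_{\tilde d}(M_J)$. If
\begin{equation}\label{eq:cond}
4K^2\delta\le\sqrt{\rho_{\min}}\qquad\text{and}\qquad
16\,\delta^2\sum_{\ell=1}^Js_\ell^2\le\lambda ,
\end{equation}
then, with probability at least $1-e^{-u}$,
\[
\|\hat P_J-P_J\|_F\le\frac{20\,\delta}{\lambda}
\sum_{\ell=1}^J\big(\sqrt{\rho_\ell}\,\|b_\ell\|+2\delta s_\ell\big)\,s_\ell^\perp .
\]
\end{theorem}

\begin{proof}
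We work on the event \eqref{eq:event}. Since $Q_Jb_\ell=0$, Lemma~\ref{lem:ols}
gives
\[
\tfrac34\rho_\ell\le\hat\rho_\ell\le\tfrac54\rho_\ell,\qquad
\sqrt{\rho_\ell}\,\|\hat b_\ell-b_\ell\|\le2\delta s_\ell,\qquad
\sqrt{\rho_\ell}\,\|Q_J\hat b_\ell\|\le2\delta s_\ell^\perp .
\]
For a unit vector $v\in\Img(P_J)$, the triangle inequality in $\bbR^J$ and
\eqref{eq:cond} yield
\[
\Big(\sum_\ell\rho_\ell(v^\top\hat b_\ell)^2\Big)^{1/2}
\ge(v^\top M_Jv)^{1/2}-2\delta\Big(\sum_\ell s_\ell^2\Big)^{1/2}
\ge\frac{\sqrt\lambda}{2}.
\]
So $v^\top\hat M_Jv\ge3\lambda/16$ for all unit vectors of a
$\tilde d$-dimensional space, and $\lambda_{\tilde d}(\hat M_J)\ge3\lambda/16$.
Moreover,
\[
\|Q_J\hat M_J\|_F\le\sum_\ell\hat\rho_\ell\,\|\hat b_\ell\|\,\|Q_J\hat b_\ell\|
\le\frac52\,\delta\sum_\ell\big(\sqrt{\rho_\ell}\,\|b_\ell\|+2\delta s_\ell\big)s_\ell^\perp .
\]
By Lemma~\ref{lem:proj},
$\|\hat P_J-P_J\|_F\le\sqrt2\,\|Q_J\hat M_J\|_F/\lambda_{\tilde d}(\hat M_J)$, and
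$\sqrt2\cdot\frac52\cdot\frac{16}3<20$.
\end{proof}

It remains to pass to the parameters of \cite{KLV}. Let $\Pi_\ell$ be the
orthoprojector onto $\operatorname{span}\{b_\ell\}$, let
$\Pi_\ell^\perp:=\Id-\Pi_\ell$, and define
\begin{gather*}
\eta_\ell^\parallel:=\sg{\tY}\,\sg{\Pi_\ell\Sigma_\ell^\dagger\tX},\qquad
\eta_\ell^\perp:=\sg{\tY}\,\sg{\Pi_\ell^\perp\Sigma_\ell^\dagger\tX},\qquad
\eta_\ell:=\eta_\ell^\parallel+\eta_\ell^\perp,\\
\kappa_\ell:=\max_{L\in\{\Pi_\ell,\Pi_\ell^\perp\}}
\sg{L\Sigma_\ell^\dagger\tX}^2\,\sg{L\tX}^2,\qquad
\omega_{\max}:=K^4 .
\end{gather*}

\begin{corollary}[The theorem of Klock, Lanteri and Vigogna]\label{cor:KLV}
Assume \textup{(A3)}, $\rank(M_J)=\tilde d$ and
$\lambda_{\tilde d}(M_J)>\gamma_J>0$. Let $u,\varepsilon>0$ and $C:=1280^2$. If
\begin{equation}\label{eq:N}
N>C\,(D+u+\log J)\left(\frac{\omega_{\max}}{\rho_{\min}}\vee
\Big(\frac{\sum_{\ell=1}^J\sqrt{\kappa_\ell}\,\eta_\ell^2}{\gamma_J}\Big)^2
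\vee\frac1{\varepsilon^2}\right),
\end{equation}
then, with probability at least $1-e^{-u}$,
\begin{equation}\label{eq:KLV}
\|\hat P_J-P_J\|_F\le\varepsilon\,
\frac{\sum_{\ell=1}^J\sqrt{\rho_\ell\kappa_\ell}\;\eta_\ell\,\eta_\ell^\perp}{\gamma_J}.
\end{equation}
\end{corollary}

\begin{proof}
We claim that
\begin{equation}\label{eq:compare}
\|b_\ell\|\le\eta_\ell,\qquad
s_\ell\le2(K\wedge\sqrt{\kappa_\ell})\,\eta_\ell,\qquad
s_\ell^\perp\le2(K\wedge\sqrt{\kappa_\ell})\,\eta_\ell^\perp .
\end{equation}
If $\Sigma_\ell=0$, the left sides vanish. Otherwise $\kappa_\ell\ge1$. Indeed,
some $L\in\{\Pi_\ell,\Pi_\ell^\perp\}$ fixes a unit vector
$w\in\Img(\Sigma_\ell)$ (take $w=b_\ell/\|b_\ell\|$, or any such $w$ if
$b_\ell=0$), and
$1=\bbE_\ell[(w^\top L\Sigma_\ell^\dagger\tX)(w^\top L\tX)]\le\sqrt{\kappa_\ell}$.
Likewise, $b_\ell=\bbE_\ell[\Pi_\ell\Sigma_\ell^\dagger\tX\,\tY]$ gives
$\|b_\ell\|\le\eta_\ell^\parallel$. Consequently
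\[
\sg{b_\ell^\top\tX}\le\eta_\ell^\parallel\,\sg{\Pi_\ell\tX}\le\sqrt{\kappa_\ell}\,\sg{\tY},
\qquad
\sg{b_\ell^\top\tX}\le K\|\Sigma_\ell^{1/2}b_\ell\|\le K\sg{\tY},
\]
where the second chain uses \eqref{eq:equiv} and the fact that $b_\ell^\top\tX$ is
an orthogonal projection of $\tY$ in $L^2(\bbP_\ell)$. Hence
$\sg{r_\ell}\le2(K\wedge\sqrt{\kappa_\ell})\sg{\tY}$. Now \eqref{eq:compare}
follows from $\Id=\Pi_\ell+\Pi_\ell^\perp$ and $Q_J=Q_J\Pi_\ell^\perp$.

Condition \eqref{eq:N} says that
\[
80K^2\delta<\sqrt{\rho_{\min}},\qquad
80\,\delta\sum_\ell\sqrt{\kappa_\ell}\,\eta_\ell^2<\gamma_J,\qquad
80\,\delta<\varepsilon .
\]
The first inequality gives the first half of \eqref{eq:cond}, and also
$2\delta s_\ell\le4K\delta\eta_\ell\le\sqrt{\rho_\ell}\,\eta_\ell\le\eta_\ell$.
Multiplying this by $s_\ell\le2\sqrt{\kappa_\ell}\,\eta_\ell$ and summing, we get
$16\delta^2\sum_\ell s_\ell^2\le16\delta\sum_\ell\sqrt{\kappa_\ell}\,\eta_\ell^2<\gamma_J$,
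which gives the second half. Theorem~\ref{thm:main} then yields
\[
\|\hat P_J-P_J\|_F\le\frac{20\,\delta}{\gamma_J}
\sum_\ell\big(2\sqrt{\rho_\ell}\,\eta_\ell\big)\big(2\sqrt{\kappa_\ell}\,\eta_\ell^\perp\big),
\]
and $80\delta<\varepsilon$ finishes the proof.
\end{proof}

\begin{remark}[Relation to the original statement]
Corollary 8 of \cite{KLV} is printed with $\sqrt{\rho_\ell}\,\kappa_\ell$ in
\eqref{eq:KLV}, while its proof and the display after it have
$\sqrt{\rho_\ell\kappa_\ell}$. We have proved the latter form. It implies the
former, since $\kappa_\ell\ge1$ for every nonzero term. Under (A1) and (A2),
Proposition~\ref{prop:pop} turns \eqref{eq:KLV} into a bound on
$\|\hat P_J-P\|_F$ whenever $\tilde d=d$.
\end{remark}

\begin{remark}[What is gained]
Theorem~\ref{thm:main} involves the residual $r_\ell$ in place of the response,
and the complement of all the slopes in place of the complement of one. By
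\eqref{eq:compare}, the factor $\sqrt{\kappa_\ell}$ can be lowered to
$K\wedge\sqrt{\kappa_\ell}$ in both \eqref{eq:N} and \eqref{eq:KLV}, with the same
proof. So a large condition number $\kappa_\ell$ costs no more than the
sub-Gaussian norm of the standardized predictor.
\end{remark}

\appendix
\section{Appendix}

\subsection{The probabilistic step}\label{app:prob}

\begin{proof}[Proof of Lemma~\ref{lem:uniform}]
Fix $\ell$, and let $B$ be the closed unit ball of $(V_\ell,\sg{\cdot})$. For
$f,g\in B$, put $W:=1_{\CR_\ell}(Y)f(X,Y)g(X,Y)$. Then
$N\rho_\ell\Delta_\ell(f,g)$ is a sum of $N$ independent copies of $W-\bbE W$.
From $e^{|fg|}\le(e^{f^2}+e^{g^2})/2$ we get $\bbE[e^{|W|}-1]\le\rho_\ell$. For
$|\theta|\le1$ and $w\in\bbR$, the exponential series gives
$e^{\theta w}\le1+\theta w+\theta^2(e^{|w|}-1)$, and hence
\[
\bbE\,e^{\theta(W-\bbE W)}\le e^{\theta^2\rho_\ell}.
\]
Let $\theta:=\delta/(4\sqrt{\rho_\ell})\le1$. Markov's inequality, applied with
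$\theta$ and with $-\theta$, shows that
\begin{equation}\label{eq:tail}
\bbP\big(|\Delta_\ell(f,g)|>2\theta\big)\le2e^{-N\rho_\ell\theta^2}=2e^{-16(D+u+\log J)}.
\end{equation}

Let $T$ be a maximal subset of $B$ whose points are more than $1/4$ apart in
$\sg{\cdot}$. The balls of radius $1/8$ around them are disjoint and lie in
$\frac98B$, so $|T|\le9^{D+2}$ by comparing volumes. By maximality, any
$f,g\in B$ are within $1/4$ of some $f_0,g_0\in T$, and
\[
\Delta_\ell(f,g)=\Delta_\ell(f_0,g_0)+\Delta_\ell(f-f_0,g)+\Delta_\ell(f_0,g-g_0).
\]
Thus the finite number $m:=\sup_{B\times B}|\Delta_\ell|$ satisfies
$m\le\max_{T\times T}|\Delta_\ell|+m/2$. If none of the events in \eqref{eq:tail}
with $f,g\in T$ occurs, then $m\le4\theta=\delta/\sqrt{\rho_\ell}$, which is
\eqref{eq:event} for this $\ell$. The total probability of these events, over all
$\ell$, is at most
\[
2J\cdot81^{D+2}\,e^{-16(D+u+\log J)}\le e^{-u},
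\]
because $2\cdot81^{D+2}\le e^{16D}$ for $D\ge1$.
\end{proof}

\subsection{Distance between projections}

\begin{lemma}\label{lem:proj}
Let $S\in\bbR^{D\times D}$ be symmetric with $\lambda_k(S)>0$, let $\hat\Pi$ be the
orthoprojector onto the span of $k$ leading eigenvectors of $S$, and let $\Pi$ be
any orthoprojector of rank $k$. Then
$\|\hat\Pi-\Pi\|_F\le\sqrt2\,\|(\Id-\Pi)S\|_F/\lambda_k(S)$.
\end{lemma}

\begin{proof}
Let $w_1,\dots,w_D$ be an orthonormal eigenbasis of $S$, in decreasing order of
eigenvalues, whose first $k$ vectors span $\Img(\hat\Pi)$. Then
\[
\|\hat\Pi-\Pi\|_F^2=2k-2\tr(\Pi\hat\Pi)=2\sum_{i=1}^k\|(\Id-\Pi)w_i\|^2
\le\frac2{\lambda_k(S)^2}\sum_{i=1}^D\|(\Id-\Pi)Sw_i\|^2 ,
\]
and the last sum is $\|(\Id-\Pi)S\|_F^2$.
\end{proof}

\end{document}
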